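\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cp}{\mathfrak c}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\capa}{\operatorname{cap}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title{Optimal regularity for the Coulomb gas on a Jordan arc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Courteaut, Johansson and Viklund found the constant term in the free energy of a Coulomb gas on an analytic Jordan arc, and left the optimal regularity open. We solve this problem at inverse temperature $\beta=2$: the normalized free energy of a rectifiable arc converges to a finite limit if and only if the arc has finite Loewner energy, and the limit is then given by their formula.

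For arbitrary $\beta>0$ we prove the formula, and the Gaussian limit of linear statistics, for $C^{2+\alpha}$ arcs. The exponent $2$ is optimal for a statement valid at all temperatures. Indeed, for every $\beta>4$ and $s<1-2/\beta$ there is a $C^{1+s}$ arc of finite energy whose normalized free energy is unbounded.

The main tool at $\beta=2$ is an operator built from the conformal welding of the two sides of the arc. Its Fredholm determinant gives the Loewner energy.
\end{abstract}
\tableofcontents

\section{Introduction}

Let $\gamma$ be a rectifiable Jordan arc with endpoints $\pm1$, and put $I=[-1,1]$. The Coulomb gas of $n$ particles on $\gamma$ at inverse temperature $\beta>0$ is the Gibbs measure with partition function
\[
Z_n^\beta(\gamma)=\frac1{n!}\int_{\gamma^n}\prod_{j<k}|z_j-z_k|^\beta\prod_j|dz_j|.
\]
Its expectation is denoted by $\E^\beta_{n,\gamma}$. Let $\cp=\capa(\gamma)$ be the logarithmic capacity, $\nu_e=\rho_e|dz|$ the equilibrium measure, and $\cH(\gamma)=-\int\log\rho_e\,d\nu_e$ its entropy. The normalized free energy is
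\[
F_n^\beta(\gamma)=\log\frac{Z_n^\beta(\gamma)}{Z_n^\beta(I)}-\frac\beta2n^2\log(2\cp)-\Big(1-\frac\beta2\Big)n\big(\cH(\gamma)-\cH(I)\big),
\]
where the last term is omitted if $\beta=2$. For analytic arcs, Courteaut, Johansson and Viklund \cite{CJV} proved that
\begin{equation}\label{main}
\lim_{n\to\infty}F_n^\beta(\gamma)=\frac1{24}J^A(\gamma)+\frac18\bigg(\sqrt{\frac\beta2}-\sqrt{\frac2\beta}\bigg)^2J^F(\gamma),
\end{equation}
with energies $J^A$ and $J^F$ recalled below. We study for which arcs \eqref{main} is true.

\subsection{Main results}

\subsubsection*{Set-up and first statement}

Write $\cD_D(u)=\frac1\pi\int_D|\nabla u|^2$. If $f$ and $g$ map $\D$ and $\D^*=\{|w|>1\}$ conformally onto the two sides of a Jordan curve $\Gamma$, with $g(\infty)=\infty$, then the Loewner energy of $\Gamma$ is
\[
I^L(\Gamma)=\cD_\D(\log|f'|)+\cD_{\D^*}(\log|g'|)+4\log|f'(0)/g'(\infty)|.
\]
It is M\"obius invariant and is finite exactly for Weil--Petersson quasicircles, which are chord-arc curves \cite{TT,Wa,Bi}.

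Let $\gamma^*$ be the hyperbolic geodesic joining $\pm1$ in $\Omega=\hat\C\smallsetminus\gamma$. Let $\omega\in(0,1)$ be the harmonic measure of one side of $\gamma$, seen from $\infty$. We set
\begin{equation}\label{JA}
I^A(\gamma)=I^L(\gamma\cup\gamma^*),\qquad J^A(\gamma)=I^A(\gamma)-6\log\sin\pi\omega\in[0,\infty].
\end{equation}
Here $I^A$ is Wang's arc-Loewner energy \cite{Wa}. The definition of $J^A$ in \cite{CJV} uses boundary derivatives of a conformal map. For smooth arcs it agrees with \eqref{JA}, by an identity of Krusell; see \cite[Section 2.3]{CJV}.

\begin{thm}\label{thm1}
Let $\gamma$ be any rectifiable Jordan arc with endpoints $\pm1$. If $J^A(\gamma)<\infty$, then
\[
\lim_{n\to\infty}F_n^2(\gamma)=\frac1{24}J^A(\gamma).
\]
If $J^A(\gamma)=\infty$, then $\frac1N\sum_{N<n\le2N}F_n^2(\gamma)\to+\infty$. In particular, $F_n^2(\gamma)$ is bounded above if and only if $\gamma$ has finite Loewner energy.
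\end{thm}

This answers the question raised after Theorem 1.1 of \cite{CJV}.

\subsubsection*{Statement for general $\beta$ and linear statistics}

Let $z_e:I\to\gamma$ be the parametrization fixing $\pm1$ that carries the arcsine law to $\nu_e$, and let $\tau_e$ be its inverse. On $\gamma$ define
\[
d=\log|\tau_e'|,\qquad m(z)=-\frac12\log\bigg|\frac{1-z^2}{1-\tau_e(z)^2}\bigg|.
\]
For a function $u$ on $\gamma$, let $\cD(u)$ be the Dirichlet integral $\cD_\Omega$ of its harmonic extension, with bilinear form $\cD(\cdot,\cdot)$. Put $\cE(u)=u(1)+u(-1)-2\int u\,d\nu_e$. The Fekete energy of \cite{CJV} can be written as
\[
J^F(\gamma)=\cD(d-m)+2\cE(d)-\cE(m);
\]
see \cite[Section 5.1]{CJV}. A $C^{k+\alpha}$ arc is one with an injective $C^{k+\alpha}$ parametrization by a closed interval whose derivative does not vanish.

\begin{thm}\label{thm2}
Let $\beta>0$, $0<\alpha<1$, and let $\gamma$ be a $C^{2+\alpha}$ arc with endpoints $\pm1$. Then \eqref{main} holds. Moreover, for real $u\in C^{1+\alpha}(\gamma)$,
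\[
\lim_{n\to\infty}\log\E^\beta_{n,\gamma}\Big[e^{\sum_ju(z_j)-n\int u\,d\nu_e}\Big]
=\frac{\cD(u)}{4\beta}+\frac{\beta/2-1}{2\beta}\big(\cD(d-m,u)+\cE(u)\big).
\]
\end{thm}

In view of Theorem \ref{thm1} one might expect \eqref{main} to hold whenever its right side is finite. This is false.

\begin{thm}\label{thm3}
Let $\beta>4$ and $\frac12<s<1-\frac2\beta$. There is a $C^{1+s}$ arc $\gamma$ with endpoints $\pm1$ such that $J^A(\gamma)$ and $J^F(\gamma)$ are finite, but
\[
\limsup_{n\to\infty}F_n^\beta(\gamma)=+\infty.
\]
\end{thm}

Thus the assertion ``\eqref{main} holds for all $\beta$ and all $C^a$ arcs'' is true for $a>2$ and false for $a<2$.

\subsection{The welding operator}

Uniformize $\Omega$ by the strip $\Sigma=\{|\Im\zeta|<\pi/2\}$, so that the ends of $\Sigma$ correspond to the endpoints of $\gamma$. An interior point of $\gamma$ then has two preimages, $s-i\pi/2$ and $\chi(s)+i\pi/2$. This defines an increasing homeomorphism $\chi$ of $\R$. On $L^2(\R)$ consider the unitary operator $V$ and the Fourier multipliers $p,q$ given by
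\[
Vf=\sqrt{\chi'}\,f\circ\chi,\qquad p=\frac1{1+e^{-\pi\xi}},\qquad q=1-p,\qquad \xi=-i\frac d{ds}.
\]
The \emph{welding operator} of $\gamma$ is
\[
K=\sqrt p\,(V-1)\sqrt q.
\]
Complex conjugation commutes with $V$ and interchanges $p$ and $q$. Hence the singular values of $K$ do not change if $\chi$ is replaced by $\chi^{-1}$, and we may equally well uniformize anticonformally.

\begin{thm}\label{thm4}
A rectifiable arc has $I^A(\gamma)<\infty$ if and only if $K$ is Hilbert--Schmidt. In that case
\[
-\log\det(1-K^*K)=\frac1{24}I^A(\gamma).
\]
\end{thm}

\subsection{Example: the circular arc}

For a circular arc, reflection symmetry gives $\chi(s)=s$, so $K=0$. If $0<\omega<1/2$, the arc $\{e^{it}:2\pi\omega\le t\le2\pi-2\pi\omega\}$ has capacity $\cos\pi\omega$, and its inner side has harmonic measure $\omega$. Widom \cite{W71} proved that its partition function at $\beta=2$ is asymptotic to
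\[
2^{1/12}e^{3\zeta'(-1)}(2\pi)^n(\cos\pi\omega)^{n^2}(n\sin\pi\omega)^{-1/4},
\]
while $Z_n^2(I)\sim2^{1/12}e^{3\zeta'(-1)}(2\pi)^n2^{-n^2}n^{-1/4}$. The ratio $Z_n^2/\capa^{n^2}$ is invariant under similarities. Therefore every circular arc or segment $\gamma_0$ with endpoints $\pm1$ satisfies
\begin{equation}\label{widom}
\lim_{n\to\infty}F_n^2(\gamma_0)=-\tfrac14\log\sin\pi\omega.
\end{equation}

\subsection{Discussion}

Besides \eqref{main} for analytic arcs, \cite{CJV} contains a version for $C^{21+\alpha}$ arcs with a Fredholm determinant in place of $J^A$. The limit for linear statistics is stated there for $C^{19+\alpha}$ arcs and $C^{4+\alpha}$ test functions.

For closed curves and $\beta=2$, the optimal condition was found by Johansson \cite{J22}. His theorem is an input to our proof of Theorem \ref{thm4}. For a closed curve the normalized free energy increases with $n$. For an arc we have no such monotonicity, and each endpoint contributes a term of order $\log n$; controlling these terms is the main work in Section \ref{sec:two}. For closed curves and general $\beta$, the expansion is proved in \cite{CJ} and, with an external potential and for $C^{11+\alpha}$ curves, in \cite{JW}. Related operators on half-densities appear in \cite{KSS}, and other welding formulas for the Loewner energy appear in \cite{FVW}.

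The proof of Theorem \ref{thm2} uses the arc-Grunsky operator of \cite{CJV}, but not their variational formulas. It combines loop equations, as in \cite{J98}, with the moment method of Bourgade, Mody and Pain \cite{BMP} and the truncation scheme of \cite{J22}.

Theorem \ref{thm3} comes from density oscillations at wavelength $1/n$ and of relative size $n^{-2/\beta}$, an exponent familiar from Haldane's work \cite{Ha}. We extract them from the Pr\"ufer recursion of \cite{KN,Ki}. For linear statistics of circular ensembles, a related borderline at $\beta=4$ is visible in \cite{JM}, and the case $\beta\le2$ is treated in \cite{Go}.

Some questions remain open. For fixed $\beta\ne2$ we do not determine the optimal H\"older exponent; we expect it to be $\max(3/2,\,2-2/\beta)$. We do not treat the endpoint class $C^2$. For arcs of infinite energy, Theorem \ref{thm1} gives divergence of averages, not of the full sequence.

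\section{Preliminaries}

Until the end of Section \ref{sec:two}, $\gamma$ is an arbitrary rectifiable arc. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms. Standard facts on Hardy spaces, conformal maps and determinants can be found in \cite{Du,Po,Si}. The constants $C,c>0$ never depend on $n$.

\subsection{Equilibrium parametrization and an exact formula}

Let $\phi:\D^*\to\Omega$ be conformal with $\phi(w)=\cp w+O(1)$. Then $\phi'\in H^1$, and harmonic measure on either side of $\gamma$ is equivalent to arc length. Put $z(x)=z_e(\cos x)$ for $0\le x\le\pi$. The two preimages of $z(x)$ on $\T$ are $w_\pm=e^{i\theta_\pm}$, where
\[
\theta_\pm(x)=\delta(x)\pm x
\]
and $\delta$ is Lipschitz with $|\delta'|<1$ a.e. Set $g=\sqrt{1-\delta'^2}$, and normalize $\arg\phi'(\infty)=0$.

\begin{lemma}\label{phase}
For a.e.\ $x$ we have $\theta_++\arg\phi'(w_+)=\theta_-+\arg\phi'(w_-)+\pi$.
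\end{lemma}

\begin{proof}
For a.e.\ $x$, $\phi'$ has nonzero radial limits at $w_\pm$. Differentiating $\phi(w_\pm)=z(x)$ shows that $w_\pm\phi'(w_\pm)$ point in opposite directions.

Consider the curves $\Gamma_\pm(t)=\log(\phi(tw_\pm)-z(x))$, $t>1$, with $\Im\Gamma_\pm\to\theta_\pm$ as $t\to\infty$. As $t\to1$, their real parts tend to $-\infty$ and their imaginary parts to $\theta_\pm+\arg\phi'(w_\pm)$. The branch is the correct one because $\log\frac{\phi(w)-\phi(w')}{w-w'}$ is single valued on $\D^*\times\D^*$ and equals $\log\phi'$ on the diagonal.

The curves $\Gamma_-$, $\Gamma_+$ and $\Gamma_-+2\pi i$ are disjoint. They occur in this order near $+\infty$, hence also near $-\infty$. So the difference of the two limits lies in $[0,2\pi]$, and it is an odd multiple of $\pi$.
\end{proof}

Work in $L^2(\T,d\theta/2\pi)$. Let $P_+$ be the projection onto $H^2$, and $P_n$ the projection onto the span of $1,\dots,w^{n-1}$. For $f\in L^2(\gamma)$ put $f^\#=f(\phi)\sqrt{\phi'}$. For $u\in L^2(\T)$ put
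\[
u_\pm(x)=e^{i\theta_\pm/2}u(w_\pm)\sqrt{1\pm\delta'(x)}.
\]
By Lemma \ref{phase}, the functions $f^\#$ form the subspace $\{u_+=iu_-\}$. The projection onto it is $\Pi=(1+U)/2$, where $U(u_+,u_-)=(iu_-,-iu_+)$. Let $T=P_+UP_+$, acting on $H^2$. Evaluating $\langle u,Uu\rangle=\frac1\pi\Re\int_0^\pi i\,\overline{u_+}u_-\,dx$ at $u=w^k$ and summing gives
\begin{equation}\label{trace}
\tr(P_nT)=\frac1\pi\int_0^\pi\frac{\sin^2nx}{\sin x}\,g(x)\,dx.
\end{equation}

\begin{lemma}\label{exact}
The operator $1+T\ge0$ is injective, and
\[
Z_n^2(\gamma)=(2\pi)^n\cp^{n^2}\det\big(P_n(1+T)^{-1}P_n\big).
\]
Here the inverse is taken as a quadratic form, and the determinant on the range of $P_n$.
\end{lemma}

\begin{proof}
The function $P_+(z^k)^\#$ is a polynomial with leading term $\cp^{k+1/2}w^k$. If $(1+T)y=0$, then $\Pi y=0$. So $y$ is orthogonal to all these polynomials, and $y=0$.

Next we show that $\Pi H^2$ is dense in the range of $\Pi$. Suppose $f^\#\perp H^2$. Then $G=f(\phi)\phi'$ belongs to $H^1(\D^*)$ and vanishes at $\infty$. For all $k\ge0$ we have $\int_\T G\phi^k\,dw=0$, because the two sides of $\gamma$ cancel. Thus $G$ has no leading Laurent coefficient, and $f=0$.

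Consequently, with $v=P_+f^\#$,
\[
\frac1\pi\int_\gamma|f|^2|dz|=\|f^\#\|^2=\sup_{y\in H^2}\big(2\Re\langle v,y\rangle-\|\Pi y\|^2\big)=2\langle v,(1+T)^{-1}v\rangle.
\]
By Andr\'eief's identity, $Z_n^2(\gamma)$ is the Gram determinant of $1,\dots,z^{n-1}$ in $L^2(\gamma)$. The formula follows.
\end{proof}

\subsection{Passage to the strip}\label{sec:strip}

Let $\mu:\Sigma\to\D$ be conformal, with $\mu(+\infty)=e^{i\delta(0)}$, $\mu(-\infty)=e^{i\delta(\pi)}$ and $\mu^{-1}(0)\in i\R$. Up to rotation, $\mu$ depends only on $\omega$. We define $\chi$ through the anticonformal map $\Phi=\phi(1/\bar\mu)$, and write
\[
D=V-1,\qquad r=\sqrt{pq},\qquad \sigma=(p^2+q^2)^{-1/2},\qquad h=\sqrt2\,r\sigma=(\cosh\pi\xi)^{-1/2}.
\]
Note that $\sigma^2=1+h^2$ and $h^2/2-r^2h^2=r^2$.

Up to a constant, $u\mapsto G=u(\mu)\sqrt{\mu'}$ is unitary from $L^2(\T)$ to $L^2(\partial\Sigma)$, and it maps $H^2$ onto $H^2(\Sigma)$. Let $G_\pm$ be the values of $G$ on $\R\pm i\pi/2$. They equal $e^{i\theta/2}u\,|d\theta/ds|^{1/2}$ times unimodular constants. For $\mu=\tanh(\zeta/2)$ these constants are $e^{\mp i\pi/4}$, and by continuity their ratio is the same for every $\mu$. So the condition $u_+=iu_-$ becomes
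\begin{equation}\label{glue}
G_-=VG_+ .
\end{equation}

By the Paley--Wiener theorem, $H^2(\Sigma)$ is identified isometrically with $L^2(\R)$. The element corresponding to $f\in L^2(\R)$ has traces $\sigma pf$, $hf/\sqrt2$ and $\sigma qf$ on the lower, middle and upper lines. We use this identification from now on. It gives $\langle f,Tf\rangle=2\Re\langle\sigma pf,V\sigma qf\rangle$, that is,
\[
1+T=\sigma(1+A)\sigma,\qquad A=pDq+qD^*p.
\]
Also $1+A=(p+Vq)^*(p+Vq)$, so $-1\le A\le1$.

Let $\gamma_0$ be the circular arc or segment with the same $\omega$ as $\gamma$, and mark its data by a subscript $0$. It has the same $P_n$, and $1+T_0=\sigma^2$. Let $\hat P_n$ be the orthogonal projection onto the range of $\sigma^{-1}P_n$. Lemma \ref{exact} gives
\begin{equation}\label{rel}
F_n^2(\gamma)-F_n^2(\gamma_0)=\log\det\big(\hat P_n(1+A)^{-1}\hat P_n\big).
\end{equation}

\section{Basic properties of the welding operator}

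\subsection{Proof of Theorem \ref{thm4}}

We use Johansson's theorem \cite[Section 1.3]{J22}, together with the determinant formula for $I^L$ from \cite{TT,Wa}. For a rectifiable Jordan curve $\Gamma$, it states that
\[
e_n=\log\frac{Z_n^2(\Gamma)}{(2\pi)^n\capa(\Gamma)^{n^2}}
\]
is bounded if and only if $I^L(\Gamma)<\infty$, and that $e_n\to I^L(\Gamma)/24$ in that case. (In \cite{J22}, $Z_n^2$ is defined as a limit over equipotentials. For rectifiable curves this limit is the arc-length integral, since the derivative of the exterior map is in $H^1$.)

Let $\Gamma$ be the complex conjugate of $\gamma\cup\gamma^*$, moved by a M\"obius map so that it is bounded. It is rectifiable by the Fej\'er--Riesz inequality. Let $\Pi_i$ and $\Pi_e$ be the orthogonal projections of $L^2(\Gamma)$ onto the Smirnov spaces $E^2$ of the interior and the exterior, the latter consisting of functions vanishing at $\infty$. Let $\Pi_n\le\Pi_i$ project onto the polynomials of degree less than $n$.

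Pulling back by the exterior map, as in Lemma \ref{exact}, shows that the vectors $(1-\Pi_e)z^k$, $k<n$, have Gram determinant $(2\pi)^n\capa(\Gamma)^{n^2}$. Hence
\[
e_n=-\log\det(1-\Pi_n\Pi_e\Pi_n).
\]
The two Smirnov spaces intersect trivially, by Cauchy's formula. So if $\Pi_e\Pi_i$ is Hilbert--Schmidt, its norm is less than $1$ and $e_n$ is bounded. Conversely, if $I^L(\Gamma)<\infty$, then $\Gamma$ is chord-arc, so its interior is a Smirnov domain and $\Pi_n\uparrow\Pi_i$. Then $\Pi_e\Pi_i$ is Hilbert--Schmidt and
\[
-\log\det(1-\Pi_i\Pi_e\Pi_i)=I^L(\Gamma)/24.
\]

It remains to show that $\Pi_e\Pi_i$ and $K$ have the same singular values. The Smirnov spaces are covariant under $f\mapsto f(M)\sqrt{M'}$ for M\"obius maps $M$, so we may ignore the M\"obius map above. With $\Psi=\bar\Phi$, the map $f\mapsto f(\Psi)\sqrt{\Psi'}$ identifies them with the Hardy spaces of the two halves of $\Sigma$. These are parametrized isometrically by $f_1,f_2\in L^2(\R)$. An element for the lower half has traces $\sqrt qf_1$ on the middle line and $\sqrt pf_1$ on the lower line. An element for the upper half has traces $\sqrt pf_2$ on the middle line and $\sqrt qf_2$ on the upper line.

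The function $G=\sqrt{\phi'}(\mu)\sqrt{\mu'}$ satisfies \eqref{glue}. On $\partial\Sigma$ we have $\sqrt{\Psi'}=\bar G\cdot i\mu'/(\mu|\mu'|)$, and the last factor is $\pm1$, with opposite signs on the two lines. The inner product of our two elements in $L^2(\Gamma)$ is therefore
\[
\langle\sqrt qf_1,\sqrt pf_2\rangle-\langle\sqrt pf_1,V\sqrt qf_2\rangle=-\langle f_1,Kf_2\rangle.
\]
This proves the theorem.\qed

\subsection{A determinant identity}

Recall that $\det_2(1+A)=\det((1+A)e^{-A})$ is continuous in Hilbert--Schmidt norm.

\begin{prop}\label{ident}
The operator $K$ is Hilbert--Schmidt if and only if both $A$ and $Dr$ are. In that case
\begin{equation}\label{id}
{\det}_2(1+A)\,e^{-\|Dr\|_2^2}=\det(1-K^*K).
\end{equation}
\end{prop}

\begin{proof}
If $K$ is Hilbert--Schmidt, so is its complex conjugate $K'=\sqrt qD\sqrt p$. Then so are
\[
A=\sqrt pK\sqrt q+\sqrt qK^*\sqrt p,\qquad Dr=\sqrt pK\sqrt p+\sqrt qK'\sqrt q.
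\]
For the converse, $D^*=-V^*D$ gives $\|rD\|_2=\|Dr\|_2$. Moreover, $pAq=p^2Dq^2+r^2D^*r^2$, and $\sqrt p-p^2$ and $\sqrt q-q^2$ are bounded multiples of $r$.

We turn to \eqref{id}. Suppose first that $D$ is trace class, with $V$ any unitary operator and $0\le p\le1$ arbitrary. Since $D+D^*=-D^*D$, we have $\tr A=-\|Dr\|_2^2$ and
\[
\det(1+A)=|\det(1+Dq)|^2=|\det(1+\sqrt qD\sqrt q)|^2=\det(1-K^*K).
\]
This is \eqref{id}. By the spectral theorem and continuity, it extends to Hilbert--Schmidt $D$. We reduce the general case to this one.

Split $L^2(\R)=\mathcal K_+\oplus\mathcal K_0\oplus\mathcal K_-$ according to $\xi>R$, $|\xi|\le R$ and $\xi<-R$. Replace $p$ by $1$ on $\mathcal K_+$ and by $0$ on $\mathcal K_-$. This changes $\sqrt p$, $\sqrt q$ and $r$ by multipliers bounded by $Cr1_{|\xi|>R}$. Since $Dr$ and $rD$ are Hilbert--Schmidt, the modified $K$, $A$ and $Dr$ converge to the original ones in Hilbert--Schmidt norm as $R\to\infty$. So it suffices to treat the modified $p$.

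Modulo Hilbert--Schmidt operators, $V$ is block diagonal and its middle block is the identity. The outer blocks are thus Fredholm, with indices adding to zero. Complex conjugation interchanges them, so both indices vanish. By polar decomposition there are unitaries $v_\pm$, acting as the identity on $\mathcal K_\pm^\perp$, such that $v_+^*Vv_-^*-1$ is Hilbert--Schmidt.

Replace $V$ by $v_+^*Vv_-^*$. Then $K$ becomes $v_+^*Kv_-^*$. The operator $pDq$, and hence $A$, is conjugated by the unitary $v_+^*v_-$. The norm $\|Dr\|_2$ is unchanged, because $v_\pm r=r$. So neither side of \eqref{id} changes, and we are in the case already treated.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:two}

The difficulty in \eqref{rel} is the linear term $\tr(\hat P_nA)$, since we cannot assume that $A$ is trace class. Let $L=\log n$, let $\rho_n$ be multiplication by the indicator of $[-L,L]$, and put $Q_n=1-P_n$ and $v(s)=\chi(s)-s$. In this section, $\varepsilon_n$ denotes any sequence that is bounded, and that tends to zero if $K$ is Hilbert--Schmidt.

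\subsection{Localization}

\begin{lemma}\label{loc}
We have $\|\hat P_n-P_n\|_2\le C$ and
\[
\tr(\hat P_nA)=\tr\big(P_n(T-T_0)\big)-\tr(h\rho_nhA)+E_n,
\]
where $|E_n|\le C(1+\|AP_n\|_2)$. If $A$ is Hilbert--Schmidt, then $E_n\to0$.
\end{lemma}

\begin{proof}
Write $(hf)(s)=\langle k_s,f\rangle$, so that $\|k_s\|^2=1/2\pi$. As $hf/\sqrt2$ is the trace on the middle line, $k_s$ corresponds to a multiple of the Szeg\H o kernel of $\D$ at $\mu(s)$. Thus $\|Q_nk_s\|=|\mu(s)|^n\|k_s\|$. Since $1-|\mu(s)|\asymp e^{-|s|}$,
\[
2\pi\|hP_n-\rho_nh\|_2^2=\int_{|s|<L}|\mu(s)|^{2n}ds+\int_{|s|>L}\big(1-|\mu(s)|^{2n}\big)ds\le C.
\]
It follows that $\|[h^2,P_n]\|_2\le C$. Hence $\|[\sigma,P_n]\|_2\le C$, because $\sigma$ is a Lipschitz function of $h^2$. Now $(1-\hat P_n)P_n=(1-\hat P_n)\sigma^{-1}[\sigma,P_n]$, and the two projections have equal rank. So $\|\hat P_n-P_n\|_2\le C$.

Since $T-T_0=\sigma A\sigma$, we have $E_n=\tr(O_nA)$ with
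\[
O_n=\hat P_n-\sigma P_n\sigma+h\rho_nh.
\]
The bounds above give $\|O_n\|_2\le C$. Each of the three terms of $O_n$ has the form $\pm SS^*$ with $\|Q_nS\|_2\le C$, so $\|Q_nO_nQ_n\|_1\le C$. The decomposition $O_n=P_nO_n+Q_nO_nP_n+Q_nO_nQ_n$ yields the bound on $E_n$. Finally, $O_n\to1-\sigma^2+h^2=0$ strongly, and hence weakly in the Hilbert--Schmidt class.
\end{proof}

For a real even Schwartz multiplier $f$ with convolution kernel $\check f$, define
\begin{equation}\label{tau}
\tau_n(f)=-2\Re\tr(\rho_nDf)=2\int_{-L}^L\big(\check f(0)-\check f(v)\sqrt{\chi'}\big)\,ds.
\end{equation}
Here $\rho_nVf$ is trace class, since $f$ times the indicator of a bounded interval is. Its kernel is smooth in the second variable, and we have integrated it over the diagonal.

Let $f_1,f_2$ be real Schwartz multipliers with $f_1f_2$ even and $|f_1|\le Cr$. Then
\[
-2\Re\tr(f_1\rho_nf_2D)=\tau_n(f_1f_2)-2\Re\tr\big([\rho_n,f_2]Df_1\big)=\tau_n(f_1f_2)+\varepsilon_n.
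\]
Indeed, $[\rho_n,f_2]$ is a sum of translates of Hankel operators with Schwartz kernels. It is bounded in trace norm and tends to zero strongly. Also $Df_1$ is compact when $K$ is Hilbert--Schmidt. Using $D+D^*=-D^*D$, we obtain in particular
\begin{equation}\label{taus}
\tr(h\rho_nhA)=-\tau_n(r^2h^2)+\varepsilon_n,\qquad
\tau_n(f^2)=\|Df\rho_n\|_2^2+\varepsilon_n\quad(f=r,h).
\end{equation}

\subsection{The linear term}

\begin{lemma}\label{osc}
Put $\Lambda_n=\tr(P_n(T_0-T))-\tau_n(h^2/2)$. The averages $\frac1N\sum_{N<n\le2N}\Lambda_n$ are bounded. If $K$ is Hilbert--Schmidt, then $\Lambda_n\to0$.
\end{lemma}

\begin{proof}
Suppose for the moment that $K$ is Hilbert--Schmidt. The kernel of $r^2$ is $\kappa(v)=v/(2\pi^2\sinh v)$, and
\[
\|Dr\|_2^2=\int_\R\Big(\kappa(0)\big(1-\sqrt{\chi'}\big)^2+2\big(\kappa(0)-\kappa(v)\big)\sqrt{\chi'}\Big)ds<\infty.
\]
The first term shows that the oscillation of $v$ on unit intervals tends to zero at infinity. The second then forces $v(s)\to0$ as $s\to\pm\infty$.

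Now let $\gamma$ be arbitrary. The expression $\sqrt{|dw_+||dw_-|}/|w_+-w_-|$ is M\"obius invariant. Computing it in the variable $x$, and then with $\mu=\tanh(\zeta/2)$, gives
\[
d\lambda:=\frac{g\,|dx|}{\sin x}=\frac{\sqrt{\chi'}\,ds}{\cosh(v/2)}.
\]
The kernel of $h^2$ is $1/(2\pi\cosh(v/2))$. So \eqref{tau} gives $2\pi\tau_n(h^2/2)=2L-\lambda([-L,L])$.

Let $x(s,s')$ be half the angle from $\mu(s-i\pi/2)$ to $\mu(s'+i\pi/2)$. It decreases in both variables. The equilibrium parameter of the point $s-i\pi/2$ is $x(s,\chi(s))$ for $\gamma$, and $x(s,s)$ for $\gamma_0$. Put $J_n=[x(L,L),x(-L,-L)]$. Its endpoints are at distance $\asymp1/n$ from $0$ and $\pi$, and $\int_{J_n}g_0\,dx/\sin x=2L$. In particular, $(1-g_0)/\sin x$ is integrable.

The sets $[-L,L]$ and $\{s:x(s,\chi(s))\in J_n\}$ differ only at points $s$ for which $L$ or $-L$ lies between $s$ and $\chi(s)$. When $L$ does,
\[
\frac1{\cosh(v/2)}\le2e^{-|s-L|/2}e^{-|\chi(s)-L|/2},
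\]
and similarly for $-L$. By Cauchy--Schwarz these points have bounded $\lambda$-measure. The measure tends to zero if $v(\pm\infty)=0$, since the points then fill two intervals whose lengths tend to zero. Therefore
\begin{equation}\label{Jn}
\frac1{2\pi}\int_{J_n}\frac{g_0-g}{\sin x}\,dx=\tau_n(h^2/2)+\varepsilon_n.
\end{equation}
On the other hand, \eqref{trace} gives
\[
\tr\big(P_n(T_0-T)\big)=\frac1{2\pi}\int_0^\pi2\sin^2(nx)\,\frac{g_0-g}{\sin x}\,dx.
\]
The average of $2\sin^2nx$ over $N<n\le2N$ is both $1+O(1/(N\sin x))$ and $O(N^2\sin^2x)$. Since $|g_0-g|\le1$, the first assertion follows.

If $K$ is Hilbert--Schmidt, the right side of \eqref{Jn} converges by \eqref{taus}. The integrand is a nonnegative function minus an integrable one, so it is integrable on $[0,\pi]$. The Riemann--Lebesgue lemma gives $\Lambda_n\to0$.
\end{proof}

\subsection{Conclusion}

Lemma \ref{loc}, \eqref{taus} and $h^2/2-r^2h^2=r^2$ combine to give
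\begin{equation}\label{lin}
-\tr(\hat P_nA)=\|Dr\rho_n\|_2^2+\Lambda_n-E_n+\varepsilon_n.
\end{equation}

Suppose $I^A(\gamma)<\infty$. Then $K$, $A$ and $Dr$ are Hilbert--Schmidt, and $1+A$ is invertible by Lemma \ref{exact}. With $\hat Q_n=1-\hat P_n$, Jacobi's formula for complementary minors reads
\[
\det\big(\hat P_n(1+A)^{-1}\hat P_n\big)=\frac{\det_2(1+\hat Q_nA\hat Q_n)}{\det_2(1+A)}\,e^{-\tr(\hat P_nA)}.
\]
The numerator tends to $1$. By \eqref{lin}, Proposition \ref{ident} and Theorem \ref{thm4}, the right side of \eqref{rel} tends to
\[
\|Dr\|_2^2-\log{\det}_2(1+A)=\tfrac1{24}I^A(\gamma).
\]
Adding \eqref{widom} gives the limit $J^A(\gamma)/24$.

Suppose $I^A(\gamma)=\infty$. Apply Jensen's inequality in an orthonormal basis that diagonalizes $\hat P_n(1+A)^{-1}\hat P_n$. Since $-\log(1+t)\ge-t+t^2/4$ on $(-1,1]$, we get from \eqref{lin} and Lemma \ref{loc}
\begin{align*}
F_n^2(\gamma)-F_n^2(\gamma_0)&\ge-\tr(\hat P_nA)+\tfrac14\|A\hat P_n\|_2^2\\
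&\ge\|Dr\rho_n\|_2^2+\tfrac18\|AP_n\|_2^2+\Lambda_n-C.
\end{align*}
The sum of the first two terms tends to infinity, by Theorem \ref{thm4} and Proposition \ref{ident}. Averaging and using Lemma \ref{osc} completes the proof.\qed

\section{Proof of Theorem \ref{thm2}}

The operators of the preceding sections are no longer needed, and we reuse their letters. For a function $u$ on $\gamma$, write $u(z(x))=u_0/2+\sum_{k\ge1}u_k\cos kx$ and $\mathbf u=(\sqrt k\,u_k)_{k\ge1}$.

\subsection{The arc-Grunsky operator}

Following \cite{CJV}, define
\[
b(x,y)=\log\bigg|\frac{z(x)-z(y)}{\cos x-\cos y}\bigg|-\log(2\cp)=-2\sum_{k,l\ge1}a_{kl}\cos kx\cos ly,
\]
and $B=(\sqrt{kl}\,a_{kl})$. There are no terms with $k=0$ or $l=0$, because the equilibrium potentials of $\gamma$ and $I$ are constant on these arcs. The last two assertions of the next lemma are proved in \cite{CJV} for $C^{9+\alpha}$ arcs.

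\begin{lemma}\label{grunsky}
Let $\gamma$ be $C^{2+\alpha}$ and $\epsilon=\alpha/13$. Then $b\in C^{1+\alpha}$, and the matrix $((kl)^{1+2\epsilon}a_{kl})$ is bounded on $\ell^2$. The operator $B$ is trace class, and $B\ge-\kappa$ for some $\kappa\in(0,1)$. For $u\circ z\in C^1$ we have $\langle\mathbf u,(1+B)^{-1}\mathbf u\rangle=\cD(u)$.
\end{lemma}

\begin{proof}
By \cite[Lemma 11.1]{W69}, the preimage of $\gamma$ under $w\mapsto(w+1/w)/2$ is a Jordan curve of the same H\"older class as $\gamma$. By Kellogg's theorem, the involution $\theta_+\leftrightarrow\theta_-$ is then a $C^{2+\alpha}$ diffeomorphism of the circle. So $x=(\theta_+-\theta_-)/2$ gives a regular, $2\pi$-periodic, $C^{2+\alpha}$ parametrization $w(x)$ of that curve, with $w(-x)=1/w(x)$ and $z=(w+1/w)/2$. Factoring $z(x)-z(y)$ gives
\begin{equation}\label{bl}
b(x,y)=\ell(x,y)+\ell(x,-y)-\log|2\cp\,w(x)|,\qquad\ell(x,y)=\log\bigg|\frac{w(x)-w(y)}{e^{ix}-e^{iy}}\bigg|.
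\end{equation}
Thus $b\in C^{1+\alpha}$. Taylor's formula gives
\[
\frac{w'(x)w'(y)}{(w(x)-w(y))^2}=\frac1{(x-y)^2}+O(|x-y|^{\alpha-1}).
\]
So the kernel $R=\partial_x\partial_y\ell$ is $O(|x-y|^{\alpha-1})$, while $\partial_xR=O(|x-y|^{-3})$.

Split $R$ smoothly at distance $t$ from the diagonal. By Schur's test, the near part has norm $O(t^\alpha)$ on $L^2$, and the far part has norm $O(t^{-2})$ from $L^2$ to $H^1$. Take $t=M^{-1/3}$. Then $R$, followed by projection onto frequencies above $M$, has norm $O(M^{-\alpha/3})$. Since $R$ is symmetric, summing over dyadic blocks shows that it maps $H^{-2\epsilon}$ to $H^{2\epsilon}$. This is the matrix bound. It exhibits $B$ as a bounded operator multiplied on each side by a Hilbert--Schmidt diagonal matrix.

For a finite sequence $\mathbf x$, transport the measure $\frac2\pi\sum_k\sqrt k\,\mathbf x_k\cos kx\,dx$ to a measure $\nu$ on $\gamma$. It has mass zero and logarithmic energy $I[\nu]=2\langle\mathbf x,(1+B)\mathbf x\rangle$, and $\int u\,d\nu=\langle\mathbf u,\mathbf x\rangle$. Hence $1+B\ge0$. If $\mathbf x\in\ell^2$ and $(1+B)\mathbf x=0$, the matrix bound gives $(\sqrt k\,\mathbf x_k)\in\ell^2$. Then $\nu$ has an $L^2$ density and zero energy, so it vanishes. Compactness of $B$ gives $\kappa<1$. The last assertion is the classical duality $\sup_\nu(2\int u\,d\nu-I[\nu])=\frac12\cD(u)$.
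\end{proof}

\subsection{Estimates for the interval}

Let $\P$ and $\E$ refer to the density proportional to $\prod_{i<j}|\cos x_i-\cos x_j|^\beta\prod_j\sin x_j$ on $[0,\pi]^n$. Put
\[
Y_k=\sum_j\cos kx_j,\qquad S(\zeta)=\sum_{k\ge1}Y_k\zeta^k,\qquad\cN=\sum_{k\ge1}k^{-2-2\epsilon}Y_k^2.
\]
We use the identity
\[
\frac{\sin ky\sin y-\sin kx\sin x}{\cos x-\cos y}=\cos kx+\cos ky+2\sum_{l=1}^{k-1}\cos lx\cos(k-l)y.
\]
With it, integration by parts gives, for smooth $\Theta$, the loop equation
\begin{equation}\label{loop}
\E[\mathcal A_k\Theta]=-\E\Big[\sum_j\sin(kx_j)\,\partial_j\Theta\Big],
\end{equation}
where
\[
\mathcal A_k=\beta nY_k+\beta\sum_{l=1}^{k-1}Y_lY_{k-l}+\Big(1-\frac\beta2\Big)\Big(kY_k+\sum_j\sin kx_j\cot x_j\Big).
\]
The next proof adapts the method of \cite{BMP}.

\begin{lemma}\label{subg}
For $|\zeta|<1$ and integers $q\ge1$, we have $\|S(\zeta)\|_{L^{2q}}\le C\sqrt q/(1-|\zeta|)$. Consequently $\sup_n\E e^{c\cN}<\infty$ for some $c>0$.
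\end{lemma}

\begin{proof}
Let $t=1-|\zeta|$, $P=S(n+S)$, $G=n+2S$ and $\pi_j=\frac12\sum_\pm|1-\zeta e^{\pm ix_j}|^{-2}$. Then
\begin{equation}\label{ReG}
G^2=n^2+4P,\qquad\Re G=(1-|\zeta|^2)\sum_j\pi_j\ge0.
\end{equation}
Multiply \eqref{loop} by $\zeta^k$ and sum over $k$. The vector field becomes
\[
\psi(x)=\frac{\zeta\sin x}{(1-\zeta e^{ix})(1-\zeta e^{-ix})},
\]
and $\sum_k\zeta^k\mathcal A_k=\beta P+(1-\beta/2)\sum_j(\psi'+\psi\cot)(x_j)$. We have $|\psi|\le1/t$. Each of $|\psi'(x_j)|$, $|\psi(x_j)\cot x_j|$ and $|\partial_jS|$ is at most $\pi_j$. Also $\partial_jP=G\,\partial_jS$ and $\sum_j\pi_j\le|G|/t$. Taking $\Theta=\bar P|P|^{2q-2}$ gives
\[
\E|P|^{2q}\le\frac Ct\,\E\big[|G||P|^{2q-1}\big]+\frac{Cq}{t^2}\,\E\big[|G|^2|P|^{2q-2}\big].
\]
By H\"older's inequality and \eqref{ReG}, $y=\|P\|_{L^{2q}}$ satisfies $y\le C(\sqrt q/t)\sqrt{n^2+4y}$. Thus $y\le C(n\sqrt q/t+q/t^2)$.

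Since $\Re G\ge0$, we have $|n+S|\ge\max(n/2,|S|)$, and so $|S|\le\min(2|P|/n,|P|^{1/2})$. Use the first bound if $\sqrt q/t\le n$, and the second otherwise. This proves the moment estimate.

Parseval's identity on $|\zeta|=1-2^{-j}$ now gives $\|\sum_{k\le2^j}Y_k^2\|_{L^q}\le Cq4^j$. Summing over $j$ gives $\|\cN\|_{L^q}\le Cq$.
\end{proof}

Put $\vartheta=\beta/2-1$ and $\mathbf f=((1+(-1)^k)/\sqrt k)_{k\ge1}$.

\begin{lemma}\label{clt}
Fix $M$ and let $X=(Y_k/\sqrt k)_{k\le M}$. Then $X$ converges in law to a vector of independent Gaussians with means $\mu_k=\vartheta\mathbf f_k/2\beta$ and variance $1/2\beta$. Moreover, $\sup_n\E e^{\lambda|X|^2}<\infty$ for every $\lambda<\beta$.
\end{lemma}

\begin{proof}
Constants may depend on $M$. Let $\Lambda(t)=\log\E e^{\langle t,X\rangle}$, and let $\E_t$ be the expectation tilted by $e^{\langle t,X\rangle}$. We have $\langle t,X\rangle\le\frac c2\cN+C|t|^2$ and $\Lambda(t)\ge-C|t|$. So Jensen's inequality and Lemma \ref{subg} give $\E_t\cN\le C(1+|t|^2)$.

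The function $\sin kx\cot x$ is a cosine polynomial with constant term $(1+(-1)^k)/2$. Hence $\mathcal A_k=\beta n\sqrt k(X_k-\mu_k)+O(1+\cN)$. Also $\sum_j\sin kx_j\sin lx_j=\frac n2\delta_{kl}+O(\sqrt\cN)$. Taking $\Theta=e^{\langle t,X\rangle}$ in \eqref{loop} yields
\[
\partial_k\Lambda=\mu_k+\frac{t_k}{2\beta}+O\Big(\frac{1+|t|^2}n\Big),
\]
and therefore
\begin{equation}\label{Lam}
\big|\Lambda(t)-\langle\mu,t\rangle-|t|^2/4\beta\big|\le C(1+|t|^3)/n.
\end{equation}
This proves convergence in law.

For $0<\varrho<1$ we have $|1-e^{i\theta}|^2\le|1-\varrho e^{i\theta}|^2/\varrho$. Expanding the logarithm gives
\[
\sum_{i\ne j}\log|2\cos x_i-2\cos x_j|\le-2\varrho^M|X|^2+n^2\log\frac1\varrho+2n\log\frac1{1-\varrho}.
\]
The integral of $\prod_{i<j}|2\cos x_i-2\cos x_j|^\beta\prod_j\sin x_j$ is at least $e^{-Cn}$, by Jensen's inequality. Letting $\varrho\to1$, we get $\E e^{\lambda_2|X|^2}\le e^{o(n^2)}$ for each $\lambda_2<\beta$. Hence $\Lambda(t)\le|t|^2/4\lambda_2+o(n^2)$.

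Let $0<\lambda<\lambda_1<\lambda_2<\beta$. Use \eqref{Lam} for $|t|\le c'n$, with $c'$ small, and the last bound for $|t|>c'n$. For large $n$ this gives $\Lambda(t)\le C+|t|^2/4\lambda_1$ for all $t$. Integrating $e^{\Lambda(t)}$ against $e^{-|t|^2/4\lambda}\,dt$ finishes the proof.
\end{proof}

\subsection{Conclusion}

Let $g=\vartheta d+u$. Since $d(z(x))=-b(x,x)-\log(2\cp)$, we have $g\circ z\in C^{1+\alpha}$. The substitution $z_j=z(x_j)$ gives
\begin{equation}\label{W}
e^{F_n^\beta(\gamma)}\,\E^\beta_{n,\gamma}\Big[e^{\sum_ju(z_j)-n\int u\,d\nu_e}\Big]=\E e^W,\qquad W=-\beta\sum_{k,l\ge1}a_{kl}Y_kY_l+\sum_{k\ge1}g_kY_k.
\end{equation}
Let $W_M$ be the part of $W$ with $k,l\le M$. By Lemma \ref{grunsky},
\begin{equation}\label{tail}
|W|\le C(1+\cN),\qquad|W-W_M|\le CM^{-\epsilon}(1+\cN),
\end{equation}
and $W_M\le\beta\kappa|X|^2+C|X|$.

Choose $\lambda>1$ with $\lambda^2\kappa<1$. For each $M_0$, Lemma \ref{clt} gives $\sup_n\E e^{\lambda^2W_{M_0}}<\infty$. Fix $M_0$ large. By \eqref{tail}, H\"older's inequality and Lemma \ref{subg}, $\E e^{\lambda W_M}$ is bounded uniformly in $n$ and in $M_0\le M\le\infty$. It follows that $\sup_n|\E e^W-\E e^{W_M}|\le CM^{-\epsilon}$.

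For fixed $M$, Lemma \ref{clt} and a Gaussian integral show that $\log\E e^{W_M}$ converges to
\[
-\frac12\log\det(1+B)+\frac1{4\beta}\Big(\big\langle\mathbf g-\vartheta B\mathbf f,(1+B)^{-1}(\mathbf g-\vartheta B\mathbf f)\big\rangle+2\vartheta\langle\mathbf f,\mathbf g\rangle-\vartheta^2\langle\mathbf f,B\mathbf f\rangle\Big),
\]
with $B$, $\mathbf f$ and $\mathbf g$ truncated at $M$. The matrix bound allows us to let $M\to\infty$ in each term.

As in \cite{CJV}, the identity $m(z(x))=-\frac12(b(x,0)+b(x,\pi))-\log(2\cp)$ gives $B\mathbf f=\mathbf m$. Also $\langle\mathbf f,\mathbf g\rangle=\cE(g)$. Thus $\log\E e^W$ converges to
\[
-\frac12\log\det(1+B)+\frac1{4\beta}\Big(\vartheta^2J^F(\gamma)+\cD(u)+2\vartheta\big(\cD(d-m,u)+\cE(u)\big)\Big).
\]
Take $\beta=2$ and $u=0$, and compare with Theorem \ref{thm1}. This shows that $-\frac12\log\det(1+B)=J^A(\gamma)/24$. Since $\vartheta^2/4\beta=\frac18(\sqrt{\beta/2}-\sqrt{2/\beta})^2$, both assertions follow from \eqref{W}.\qed

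\section{Proof of Theorem \ref{thm3}}

Throughout this section $\beta>4$. We show that the gas responds strongly to a small ripple of wavelength $1/n$, and then superpose infinitely many ripples.

\subsection{Density oscillations}

\begin{prop}\label{ripple}
Let $a\in C_c^\infty(0,\pi)$ be nonnegative and not identically zero, and put $f_n(x)=-a(x)\cos2nx$. For large $n$,
\[
\P\Big(\sum_jf_n(x_j)\ge cn^{1-2/\beta}\Big)\ge\frac cn.
\]
\end{prop}

\begin{proof}
We use the theorem of Killip and Nenciu \cite{KN}, in the form given in \cite[Section 2.1]{Ki}. Let $\alpha_k\in(-1,1)$, $k\ge0$, be independent, with densities proportional to $(1-t)^{s_k-1}(1+t)^{t_k-1}$. Here $s_k=t_k=k\beta/4+1$ for even $k$, while $s_k=(k-1)\beta/4+2$ and $t_k=(k+1)\beta/4$ for odd $k$. Define
\[
b_0=\zeta,\quad b_{k+1}=\zeta\,\frac{b_k-\alpha_k}{1-\alpha_kb_k},\qquad\Phi_0^*=1,\quad\Phi_{k+1}^*=(1-\alpha_kb_k)\Phi_k^*.
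\]
Then $b_k$ is a Blaschke product vanishing at $0$, and $\Phi_k^*$ is a polynomial of degree at most $k$ without zeros in $\overline\D$. With $N=2n-1$,
\[
\Phi_N^*(1+b_N)=\prod_{j=1}^n(1-\zeta e^{ix_j})(1-\zeta e^{-ix_j}),
\]
where $(x_j)$ has law $\P$. The moments of the Beta law give
\[
\E\alpha_k=\frac{(1-4/\beta)1_{k\text{ odd}}}k+O(k^{-2}),\qquad\E\alpha_k^2=\frac2{\beta k}+O(k^{-2}),
\]
and $\E\alpha_k^3,\ \E\alpha_k^4=O(k^{-2})$.

Let $\E'$ be expectation conditioned on $|\alpha_k|<\epsilon_0$ for all $k<k_0$. The constants $k_0,\epsilon_0$ are chosen below, and this event has positive probability independent of $n$. Since $|\sum_jf_n(x_j)|\le Cn$, it suffices to show that $\E'\sum_jf_n(x_j)\ge cn^{1-2/\beta}$.

Put $f=ae^{-2inx}$, so that $f_n=-\Re f$. Expanding the logarithm in a Fourier series gives, with $\zeta=e^{ix}$,
\begin{equation}\label{height}
\sum_jf(x_j)=\frac1\pi\int_0^\pi f'\,\big(\Im\log\Phi_N^*+\Im\log(1+b_N)\big)\,dx+O(1).
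\end{equation}

\emph{Step 1: moments of the phase.} For $x\in\operatorname{supp}a$ and $m\in\mathbb Z$, let $u_k^m=\zeta^{-mk}\E'b_k^m$. For $|b|=1$ and $m\ge1$,
\begin{multline*}
\Big(\frac{1-\alpha\bar b}{1-\alpha b}\Big)^m=1+m\alpha(b-\bar b)+\frac{\alpha^2}2\big(m^2(b-\bar b)^2+m(b^2-\bar b^2)\big)\\
+c_m(b)\alpha^3+O(m^4\alpha^4),
\end{multline*}
with $|c_m|\le Cm^3$. Hence, for $k\ge k_0$,
\[
u_{k+1}^m=\Big(1-\frac{2m^2}{\beta k}\Big)u_k^m+\frac1k\sum_{(\lambda,l)}c_{\lambda,l,m}\,\lambda^ku_k^{m+l}+O\Big(\frac{m^4}{k^2}\Big).
\]
Here $|c_{\lambda,l,m}|\le Cm^2$, and $(\lambda,l)$ runs over $(\pm\zeta,1)$, $(\pm\bar\zeta,-1)$, $(\zeta^2,2)$ and $(\bar\zeta^2,-2)$. All these $\lambda$ stay away from $1$. A second-order expansion also gives $|u_{k+1}^m-u_k^m|\le Cm^2/k$ for every $m\in\mathbb Z$. Thus
\[
\tilde u_k=u_k^m-\frac1k\sum_{(\lambda,l)}c_{\lambda,l,m}\frac{\lambda^k}{\lambda-1}u_k^{m+l}
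\quad\text{satisfies}\quad
\tilde u_{k+1}=\Big(1-\frac{2m^2}{\beta k}\Big)\tilde u_k+O\Big(\frac{m^4}{k^2}\Big).
\]
Iterating, we find for $\max(k_0,m^2)\le j\le N$ that
\begin{equation}\label{iter}
u_N^m=p_j^mu_j^m+O\big(m^4j^{-1}(j/N)^{2/\beta}\big),\qquad p_j^m=\prod_{k=j}^{N-1}\Big(1-\frac{2m^2}{\beta k}\Big).
\end{equation}
The constants do not depend on $k_0$ or $\epsilon_0$. Moreover $p_j^m\le(j/N)^{2m^2/\beta}$ and $p_j^1\asymp(j/N)^{2/\beta}$.

Take $m=1$ and $j=k_0$ large. Then take $\epsilon_0$ so small that $u^1_{k_0}$ is close to $\zeta$. We obtain
\begin{equation}\label{first}
\E'b_N=p_{k_0}^1e^{2inx}(1+e_n(x)),\qquad|e_n|\le\tfrac12.
\end{equation}
Next take $j=\lceil\sqrt n\,\rceil$. For a sufficiently small fixed $\tau>0$, \eqref{iter} gives
\begin{equation}\label{middle}
\sum_{2\le m\le n^\tau}\frac{|\E'b_N^m|}m\le C\big(n^{-4/\beta}\log n+n^{4\tau-1/2}\big)=o(n^{-2/\beta}).
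\end{equation}

\emph{Step 2: the first term of \eqref{height}.} Keep $j=\lceil\sqrt n\,\rceil$. The function $\Im\log\Phi_j^*$ has total variation at most $2\pi j$ on $\T$, so it contributes $O(\sqrt n)$. For $k\ge j$,
\[
\E'\Im\log(1-\alpha_kb_k)=-\Im\big(\zeta^ku_k^1\,\E\alpha_k+\tfrac12\zeta^{2k}u_k^2\,\E\alpha_k^2\big)+O(k^{-2}).
\]
By summation by parts, the sum over $j\le k<N$ is $O(1/j)$. As $|f'|\le Cn$, this also contributes $O(\sqrt n)$. Note that $\sqrt n=o(n^{1-2/\beta})$.

\emph{Step 3: the second term of \eqref{height}.} The powers $b_N^m$ are orthonormal in $H^2$. So $G=\log(1+b_N)=\sum_m(-1)^{m-1}b_N^m/m$ is bounded in $H^2$. The Fourier coefficients of $f'$ are $O(n(1+|k+2n|)^{-10})$. Hence $\int f'\bar G\,dx=O(1)$, and it remains to evaluate $\frac1{2\pi i}\E'\int f'G\,dx$.

By \eqref{first}, the term $m=1$ equals
\[
-\frac n\pi p^1_{k_0}\int a(1+e_n)\,dx+O(1),
\]
whose real part is at most $-cn^{1-2/\beta}$. The terms $2\le m\le n^\tau$ are negligible by \eqref{middle}.

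Let $G_1$ be the sum over $m>n^\tau$. Only its Taylor coefficients of order at most $4n$ matter, up to an error $O(1)$. These are bounded by $C$ times the mean of $|G_1|$ on the circle $|\zeta|=\varrho=1-1/n$. On this circle put $y_k=1-|b_k|^2$. For any $\lambda>0$ we have $|G_1|\le C_\lambda n^{-\tau\lambda}y_N^{-\lambda-1}$. Moreover,
\[
y_{k+1}=1-\varrho^2+\varrho^2w_ky_k,\qquad w_k=\frac{1-\alpha_k^2}{|1-\alpha_kb_k|^2},
\]
so $y_N\ge\frac cn\sum_{k=n}^N\prod_{i=k}^{N-1}w_i$. For large $i$, the Beta moments give
\[
\E[w_i^{-\lambda-1}\mid\alpha_0,\dots,\alpha_{i-1}]\le1+C_\lambda/i.
\]
By convexity, $\E'y_N^{-\lambda-1}\le C_\lambda$. Taking $\lambda=1/\tau$ shows that $G_1$ contributes $O(1)$. This completes the proof.
\end{proof}

\subsection{Perturbing a smooth arc}

Let $\gamma\ne I$ be a $C^\infty$ arc, and fix $s'$ with $s<s'<1-2/\beta$. For $0<x<\pi$ define
\[
\Gamma(x,y)=\Re\frac{iz'(x)}{z(x)-z(y)},\qquad\bar\Gamma(x)=\frac1\pi\int_0^\pi\Gamma(x,y)\,dy.
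\]
The kernel $\Gamma$ is smooth, also on the diagonal. At a point of $\gamma$ farthest from the real axis, $\Gamma(x,\cdot)$ has constant sign and does not vanish identically. So we can choose $a$ as in Proposition \ref{ripple} with $\bar\Gamma\ne0$ on its support. Put
\[
\eta=n^{-s'},\qquad\nu=\frac{\eta f_n}{n\bar\Gamma},\qquad\tilde z=z+iz'\nu,
\]
and let $\gamma_n$ be the arc parametrized by $\tilde z$. The perturbation tends to zero in $C^{1+s}$ and is supported away from the endpoints.

Let $k(x,y)=\log|(\tilde z(x)-\tilde z(y))/(z(x)-z(y))|$ and $\Delta=(1+n|x-y|)^{-1}$. The $j$th derivative of $\nu$ is $O(\eta n^{j-1})$. Hence, on $[0,\pi]^2$,
\begin{equation}\label{k}
\begin{gathered}
|k|\le C\eta\Delta,\qquad|\partial_xk|\le C\eta n\Delta,\\
k(x,y)=\nu(x)\Gamma(x,y)+\nu(y)\Gamma(y,x)+O(\eta^2\Delta^2).
\end{gathered}
\end{equation}

\begin{lemma}\label{norm}
We have $\log(\capa(\gamma_n)/\cp)=o(n^{-2})$ and $\cH(\gamma_n)-\cH(\gamma)=o(n^{-1})$.
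\end{lemma}

\begin{proof}
Work in $L^2([0,\pi],dx/\pi)$, with Sobolev norms defined by cosine coefficients. Let $\mathcal L$ and $\mathcal K$ have kernels $-\log|z(x)-z(y)|$ and $k(x,y)$.

On functions of mean zero, $\mathcal L$ has matrix $(\delta_{jl}/j+a_{jl})$, where $a_{jl}$ decays rapidly. It is injective by Lemma \ref{grunsky}. So on such functions it is an isomorphism $L^2\to H^1$ and $H^{-1}\to L^2$. By \eqref{k} and Schur's test, $\mathcal K$ has norm $O(\eta\log n/n)$ on $L^2$, and norm $O(\eta\log n)$ from $L^2$ to $H^1$. Hence there is a function $\varrho$ of mean zero such that $\mathcal L\varrho-\mathcal K(1+\varrho)$ is constant, and
\[
\|\varrho\|_{L^2}\le C\eta\log n,\qquad\|\varrho\|_{H^{-1}}\le C\eta\log n/n.
\]
The measure $(1+\varrho)\,dx/\pi$, transported to $\gamma_n$, has mass one, finite energy and constant potential on $\gamma_n$. It is therefore the equilibrium measure, and
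\[
\log(\capa(\gamma_n)/\cp)=\langle\mathcal K1,1+\varrho\rangle.
\]
Integrals of $\nu$ against smooth functions decay faster than any power of $n$. So \eqref{k} gives $\mathcal K1=\nu\bar\Gamma+O(\eta^2/n)$, and the last display is $O(\eta^2\log n/n)$. This is $o(n^{-2})$, because $s'>1/2$.

Next,
\[
\cH(\gamma_n)-\cH(\gamma)=\langle\log|z'|,\varrho\rangle+\langle k(x,x),1+\varrho\rangle-\langle\log(1+\varrho),1+\varrho\rangle.
\]
The cosine coefficients of $\log|z'|$ are $O(1/j)$. Splitting the series at $j=n$, we see that the first term is $O(\eta n^{-1/2}\log n)$. The second is $O(\eta/n+\eta^2)$ by \eqref{k}. The third is at most $\|\varrho\|_{L^2}^2$ in absolute value. All three are $o(1/n)$.
\end{proof}

\begin{prop}\label{blow}
We have $F_n^\beta(\gamma_n)\to+\infty$.
\end{prop}

\begin{proof}
Let $W$ be as in \eqref{W}, for $\gamma$ and $u=0$. By Lemma \ref{norm}, $F_n^\beta(\gamma_n)=\log\E e^{W+\tilde W}+o(1)$, where
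\[
\tilde W=\frac\beta2\sum_{i,j}k(x_i,x_j)+\Big(1-\frac\beta2\Big)\sum_jk(x_j,x_j).
\]
Let $\mathcal M$ be the largest number of points $x_j$ in an interval of length $1/n$. Then $\sum_{i,j}\Delta(x_i,x_j)^2\le Cn\mathcal M$. Also $\sum_j\Gamma(x,x_j)=n\bar\Gamma(x)+O(\sqrt\cN)$ for $x\in\operatorname{supp}a$. Since $n\eta^2\le1$, \eqref{tail} and \eqref{k} give
\[
W+\tilde W\ge\beta\eta\sum_jf_n(x_j)-C(1+\cN+\mathcal M).
\]

By \eqref{ReG}, $\mathcal M$ is at most $C\max(1+|S(\zeta)|/n)$, the maximum being over $O(n)$ equally spaced points with $|\zeta|=1-1/n$. Lemma \ref{subg} therefore gives $\P(\cN+\mathcal M>n^\tau)=O(n^{-2})$ for each $\tau>0$.

Take $\tau<1-2/\beta-s'$. By Proposition \ref{ripple}, with probability at least $c/n$ we have $W+\tilde W\ge cn^{1-2/\beta-s'}$. Hence $F_n^\beta(\gamma_n)\ge cn^{1-2/\beta-s'}-C\log n$.
\end{proof}

\subsection{Conclusion}

Start from a regular $C^\infty$ parametrization $\sigma_0$ of an arc other than $I$. Choose $\delta_0>0$ so small that every map with the same endpoints, within $C^{1+s}$ distance $\delta_0$ of $\sigma_0$, is a regular parametrization of such an arc.

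Suppose that $\sigma_j$ is smooth and that $F_{n_i}^\beta(\sigma_j)>i$ for $1\le i\le j$. Apply the construction above to $\sigma_j$, with $n=n_{j+1}$ very large. By Lemma \ref{norm}, the earlier strict inequalities persist. By Proposition \ref{blow}, the new one holds. We can also arrange that $\|\sigma_{j+1}-\sigma_j\|_{C^{1+s}}\le2^{-j-1}\delta_0$. Let $\gamma$ be the limiting $C^{1+s}$ arc.

In the common parameter, the logarithmic kernel of $\sigma_j$ differs from that of $\gamma$ by a function tending uniformly to zero. So the partition functions and capacities converge, and the equilibrium measures converge weakly. Entropy is upper semicontinuous, and it enters $F_n^\beta$ with the positive coefficient $(\beta/2-1)n$. Thus $F_{n_i}^\beta(\gamma)\ge i$ for every $i$.

Finally, $\gamma$ is contained in a $C^{1+s}$ Jordan curve. Since $s>1/2$, that curve has finite Loewner energy, and this energy bounds $I^A(\gamma)$ \cite{RW,Wa}. So $J^A(\gamma)<\infty$. The derivation of \eqref{bl} applies to $C^{1+s}$ arcs and shows that $d\circ\phi$ and $m\circ\phi$ belong to $C^s(\T)\subset H^{1/2}(\T)$. So $J^F(\gamma)$ is finite as well.\qed

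\begin{thebibliography}{99}\small
\bibitem{Bi} C. J. Bishop, Weil--Petersson curves, $\beta$-numbers, and minimal surfaces, \emph{Ann. of Math.} 202 (2025).
\bibitem{BMP} P. Bourgade, K. Mody and M. Pain, Optimal local law and central limit theorem for $\beta$-ensembles, \emph{Comm. Math. Phys.} 390 (2022).
\bibitem{CJ} K. Courteaut and K. Johansson, Partition function for the 2d Coulomb gas on a Jordan curve, arXiv:2304.09726.
\bibitem{CJV} K. Courteaut, K. Johansson and F. Viklund, Planar Coulomb gas on a Jordan arc at any temperature, arXiv:2504.19887.
\bibitem{Du} P. Duren, \emph{Theory of $H^p$ spaces}, Academic Press, 1970.
\bibitem{FVW} S. Fan, F. Viklund and Y. Wang, On the Loewner energy of a welding homeomorphism, arXiv:2604.16737.
\bibitem{Go} S. M. Gorbunov, Gessel-type expansion for the circular $\beta$-ensemble and central limit theorem for the sine-$\beta$ process for $\beta\le2$, arXiv:2510.15172.
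\bibitem{Ha} F. D. M. Haldane, Effective harmonic-fluid approach to low-energy properties of one-dimensional quantum fluids, \emph{Phys. Rev. Lett.} 47 (1981).
\bibitem{JM} T. Jiang and S. Matsumoto, Moments of traces of circular beta-ensembles, \emph{Ann. Probab.} 43 (2015).
\bibitem{J98} K. Johansson, On fluctuations of eigenvalues of random Hermitian matrices, \emph{Duke Math. J.} 91 (1998).
\bibitem{J22} K. Johansson, Strong Szeg\H o theorem on a Jordan curve, arXiv:2110.11032.
\bibitem{JW} K. Johansson and T. Wolfs, Limit theorems for Coulomb gases on a Jordan curve in an external potential, arXiv:2609.20675.
\bibitem{Ki} R. Killip, Gaussian fluctuations for $\beta$ ensembles, \emph{Int. Math. Res. Not.} (2008), arXiv:math/0703140.
\bibitem{KN} R. Killip and I. Nenciu, Matrix models for circular ensembles, \emph{Int. Math. Res. Not.} (2004).
\bibitem{KSS} P. Kristel, E. Schippers and W. Staubach, A fermionic Grunsky operator, preprint.
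\bibitem{Po} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.
\bibitem{RW} S. Rohde and Y. Wang, The Loewner energy of loops and regularity of driving functions, \emph{Int. Math. Res. Not.} (2021).
\bibitem{Si} B. Simon, \emph{Trace ideals and their applications}, 2nd ed., Amer. Math. Soc., 2005.
\bibitem{TT} L. Takhtajan and L.-P. Teo, Weil--Petersson metric on the universal Teichm\"uller space, \emph{Mem. Amer. Math. Soc.} 183 (2006).
\bibitem{Wa} Y. Wang, Equivalent descriptions of the Loewner energy, \emph{Invent. Math.} 218 (2019).
\bibitem{W69} H. Widom, Extremal polynomials associated with a system of curves in the complex plane, \emph{Adv. Math.} 3 (1969).
\bibitem{W71} H. Widom, The strong Szeg\H o limit theorem for circular arcs, \emph{Indiana Univ. Math. J.} 21 (1971).
\end{thebibliography}

\end{document}
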